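\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CW}{\mathcal{CW}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Dependence measures beyond the cube-root rate]{Dependence Measures beyond the Cube-Root Rate:\\ Minimax Estimation from Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

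\begin{document}

\begin{abstract}
Ansari and Wiesel proved the rate $N^{-1/3}$ for the checkerboard copula estimator, and for plug-in estimators of dependence measures, when the conditional laws are Lipschitz. We show that this rate is optimal for the copula but not for the dependence measures. On a larger class, which contains all stochastically monotone copulas, the minimax rate is exactly $(N\log N)^{-1/3}$ for Trutschnig's $\zeta_1$ and for the rearranged versions of Spearman's rho, Kendall's tau and Gini's gamma. For the $L^p$-versions of Chatterjee's correlation it is exactly $(N\log N)^{-p/3}+N^{-1/2}$. The estimators use only ranks, and they also attain the minimax rates on a scale of rougher classes without knowing the regularity. For Lipschitz kernels the rate is faster still: for $p=1$ it is $N^{-1/3}(\log N)^{-2/3}$, up to a factor $(\log\log N)^2$.
\end{abstract}

\maketitle

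\section{Introduction and main results}

A dependence measure assigns to a pair $(X,Y)$ a number in $[0,1]$ which is $0$ exactly under independence and $1$ exactly when $Y$ is a measurable function of $X$. Such a functional is not weakly continuous \cite{BD}. The usual examples are built from the conditional laws of $Y$ given $X$, so the accuracy with which they can be estimated depends on the regularity of these laws.

Ansari and Wiesel \cite{AW} showed that, for Lipschitz kernels, the checkerboard estimator of the copula converges at rate $N^{-1/3}$ in the $d_1$-metric. They deduced the same rate for plug-in estimators of rank-based and rearranged dependence measures; see \cite[Theorems 4.7, 5.6 and 6.4]{AW}. In this paper we remove the Lipschitz assumption, construct estimators of the dependence measures that converge faster, and prove lower bounds for all estimators.

\subsection{A modulus of continuity for copulas}

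We observe $N$ independent copies of a real pair $(X,Y)$ with continuous marginals and copula $C$. Let $(U,V)=(F_X(X),F_Y(Y))$, let $\pi_u$ be the law of $V$ given $U=u$, and put $f_v(u):=\pi_u([0,v])$. With $\cW$ the $1$-Wasserstein distance, define
\[
\omega_C(h):=\sup_{0\le t\le h\wedge1}\int_0^{1-t}\cW(\pi_u,\pi_{u+t})\de u .
\]
This modulus tends to zero with $h$ for every copula. For $\alpha\in(0,1]$ and $L>0$ we consider the classes
\begin{align*}
\cN^\alpha_L&:=\{C:\ \omega_C(h)\le Lh^\alpha\text{ for all }h\},\\
\Lip_L&:=\{C:\ \cW(\pi_u,\pi_{u'})\le L|u-u'|\text{ for all }u,u',\text{ for some version of the kernel}\}.
\end{align*}
The class $\Lip_L\subset\cN^1_L$ is that of \cite[Theorem 4.7]{AW}. The class $\cN_L^1$ only asks for bounded variation. For suitable $L$ it covers the hypotheses of all three theorems of \cite{AW} quoted above, and $\cN^1_1$ contains every stochastically increasing (SI) or decreasing copula; see Lemma \ref{lem:modulus}. For example, Gaussian copulas with parameter $0<|r|<1$ belong to $\cN_1^1$. They belong to no $\Lip_L$, because $u\mapsto\E[V\mid U=u]$ has unbounded derivative.

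\subsection{Rates of convergence for dependence measures}

Let $\varphi\colon\R\to\R$ be convex, and strictly convex at $0$, with $\varphi(0)=0$. The rank-based measures and the measures of sensitivity are
\[
\xi_\varphi(C)=\frac1{a_\varphi}\int_{[0,1]^2}\varphi\big(v-f_v(u)\big)\de u\de v,\qquad
\Lambda_\varphi(C)=\frac1{b_\varphi}\int_{[0,1]^3}\varphi\big(f_v(u)-f_v(u')\big)\de u\de u'\de v,
\]
normalized to equal $1$ at the comonotonicity copula; see \cite{AW,ALFT}. For $\varphi(t)=t^2$, $\xi_\varphi$ is Chatterjee's correlation \cite{Cha,DSS}. For $\varphi(t)=|t|$ it is Trutschnig's $\zeta_1$ \cite{Tru}, which is the Wasserstein correlation \cite{Wie} of $(U,V)$.

The rearranged dependence measures of \cite{SDS} are $\sR_\eta(C)=\eta(C^\uparrow)$. Here $\eta$ is a functional on the SI copulas, and $C^\uparrow(u,v)$ is the integral over $[0,u]$ of the decreasing rearrangement of $f_v$. Our examples of $\eta$ are Spearman's $\varrho$, Kendall's $\tau$, Gini's $\gamma$, and
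\[
\eta_\lambda(C)=\int_0^1\!\!\int_{(0,1)}\big(C(u,v)-uv\big)\,\lambda(\mathrm du)\de v
\]
for a finite measure $\lambda\neq0$ on $(0,1)$. The last family gives the spectral measures $\kappa_\phi$ of \cite{Sib}. The rate of estimation is governed by the following index.

\begin{definition}\label{def:order}
Let $p\ge1$. We say that $\varphi$, $\xi_\varphi$ and $\Lambda_\varphi$ have \emph{order $p$} if
\begin{equation}\label{eq:order}
\varphi(t)=\sum_{k\in\mathbb Z}c_ke^{\ii kt}\ \text{ on }[-1,1],\qquad c_{-k}=\bar c_k,\qquad \sum_{|k|\ge K}|c_k|=O(K^{-p}).
\end{equation}
We say that $\sR_\eta$ has \emph{order $1$} if $\eta$ is Lipschitz for $d_*(C,\tilde C):=\int_0^1\sup_u|C(u,v)-\tilde C(u,v)|\de v$.
\end{definition}

Every convex $\varphi$ has order $1$, the function $|t|^p$ has order $p$, and $\varphi$ has order $3/2$ if $\varphi''\in L^2_{\rm loc}$. All the examples of $\sR_\eta$ above have order $1$; see Lemma \ref{lem:order}. Our lower bounds concern the following families of measures of order $p$:
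\begin{itemize}
\item $\cK_1$ consists of $\xi_\varphi$ and $\Lambda_\varphi$ for all $\varphi$ that are not differentiable at $0$, and of $\sR_\eta$ for $\eta\in\{\varrho,\tau,\gamma,\eta_\lambda\}$;
\item for $p>1$, $\cK_p$ consists of $\xi_\varphi$ and $\Lambda_\varphi$ with $\varphi(t)=|t|^p$.
\end{itemize}
For a class $\mathcal C$ of copulas, let $\cR_N(\kappa,\mathcal C):=\inf_{\hat\kappa}\sup\E|\hat\kappa-\kappa(C)|$. The infimum runs over all estimators, and the supremum over all laws with continuous marginals and copula $C\in\mathcal C$.

\begin{theorem}\label{thm:main}
Let $\kappa$ have order $p\ge1$. There is a rank-based estimator $\hat\kappa_N$, consistent for every copula, with the following property. For all $L>0$ and $\alpha\in(0,1]$ such that $p<1+2\alpha$ or $\alpha>1/2$,
\[
\sup_{C\in\cN_L^\alpha}\E|\hat\kappa_N-\kappa(C)|\le c\Big[(N\log N)^{-\frac{p\alpha}{2\alpha+1}}+N^{-1/2}\Big].
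\]
If $\kappa\in\cK_p$, no estimator does better:
\[
\cR_N(\kappa,\cN^\alpha_L)\asymp (N\log N)^{-\frac{p\alpha}{2\alpha+1}}+N^{-1/2}.
\]
\end{theorem}

For $\alpha=1$ the theorem covers all $p\ge1$. Under a weaker hypothesis than in \cite{AW}, it therefore replaces $N^{-1/3}$ by $(N\log N)^{-1/3}$ for every convex $\varphi$. The gain is a power of $N$ when $p>1$, and the parametric rate is reached exactly at $p=3/2$.

On the smaller class $\Lip_L$ the power of the logarithm changes once more.

\begin{theorem}\label{thm:lip}
Let $L>0$ and $\delta_N:=N^{-1/3}(\log N)^{-2/3}$. If $\kappa$ has order $p\ge1$, then
\[
\cR_N(\kappa,\Lip_L)\le c\Big[\delta_N^{\,p}(\log\log N)^{2p}+N^{-1/2}\Big],
\]
and this bound is attained by a rank-based estimator that uses $L$. If $\kappa\in\cK_p$, then
\[
\cR_N(\kappa,\Lip_L)\ge c^{-1}\big[\delta_N^{\,p}+N^{-1/2}\big].
\]
\end{theorem}

The two bounds match for $p\ge3/2$. For $p<3/2$ they determine the powers of $N$ and of $\log N$, but we have not been able to close the gap $(\log\log N)^{2p}$. We also leave open the minimax rate on $\cN_L^\alpha$ when $\alpha\le1/2$ and $p\ge1+2\alpha$. The lower bounds in both theorems hold even if the marginals are known.

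\subsection{Rates of convergence for copula estimators}

For the copula itself no improvement of the rate is possible. If $C,\tilde C$ have kernels $\pi_u,\tilde\pi_u$, set
\[
d_1(C,\tilde C)=\int_0^1\cW(\pi_u,\tilde\pi_u)\de u,\qquad \CW(C,\tilde C)=\inf\E\,\cW(\pi_U,\tilde\pi_{\tilde U}),
\]
where the infimum runs over all couplings of two uniform variables $U,\tilde U$. The adapted Wasserstein distance lies between $\CW$ and $d_1$, and the Knothe--Rosenblatt distance equals $d_1$; see \cite{AW}. Let $\hat C^\#_{N,n}$ be the empirical checkerboard copula with $n\times n$ cells.

\begin{theorem}\label{thm:copula}
\begin{enumerate}[label=(\roman*)]
\item If $n$ divides $N$ and $n\le\sqrt N$, then for every copula $C$
\[
\E\, d_1(\hat C^\#_{N,n},C)\le c\big[\omega_C(1/n)+1/n+\sqrt{n/N}\,\big].
\]
For $N=n^3$ this gives the rate $N^{-1/3}$ on $\cN^1_L$.
\item For every $L>0$ we have $\inf_{\hat C}\sup_{C\in\Lip_L}\E\,\CW(\hat C,C)\ge c^{-1}N^{-1/3}$.
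\end{enumerate}
\end{theorem}

Thus the rate in \cite[Theorem 4.7]{AW} is optimal for all four distances. In particular, Theorems \ref{thm:main} and \ref{thm:lip} cannot be obtained from a better bound on the $\CW$-error of a copula estimator.

\subsection{Literature review}

\textbf{Dependence measures:} Consistency of checkerboard estimators is shown in \cite{JGT,SDS}. Dette, Kroll and Volgushev \cite{DKV} prove limit theorems for rearranged plug-in estimators under independence. Siburg \cite{Sib} obtains the rate $N^{-1/3}$ for his spectral measures and leaves open whether it is optimal for $\kappa_\phi$. That question, like the conjecture on rates in \cite[Section 6]{AW}, is raised for plug-in estimators, whereas we study the best rate over all estimators. Root-$N$ estimation of Chatterjee's correlation is well known; see \cite{DH} and the references there. Minimax rates for conditional laws in Wasserstein distance, without the constraint of uniform marginals, appear in \cite{DMP}. The proof of Theorem \ref{thm:copula} uses standard tools.

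\textbf{Nonsmooth functionals:} Our two basic ideas are due to Lepski, Nemirovski and Spokoiny \cite{LNS}, who studied $L^r$-norms in Gaussian white noise. One estimates a trigonometric approximation of the functional without bias, and one proves lower bounds with priors whose moments agree; see also \cite{CL}. The Fourier method was applied to the excess mass of a density in \cite{BMT}, and unbiased moment estimates for Bernoulli populations are used in \cite{VKVK}. Han, Jiao and Mukherjee \cite{HJM} obtained the sharp rate $(N\log N)^{-\alpha/(2\alpha+1)}$ for non-even $L^r$-norms over Nikolskii--Besov balls in white noise, together with adaptive estimators. Their result is the model for the case $p=1$ of Theorem \ref{thm:main}. Our lower bound follows their strategy of using priors with small absolute moments.

In our problem the marginals are unknown, the regularity is only integrated over $v$, and the functionals need not be additive. We handle this with a statistic of blocks of ranks, whose block length depends on the frequency. This choice gives both adaptivity and the transition at $p=3/2$. Theorem \ref{thm:lip} needs in addition a multiscale pilot estimator.

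\subsection{Structure of the paper}

Section \ref{sec:prelim} collects preliminary results. Section \ref{sec:est} estimates the Fourier coefficients of the law of $f_v(U)$ and analyzes the checkerboard estimator. Section \ref{sec:dep} derives the upper bounds for dependence measures, and Section \ref{sec:lower} contains the lower bounds. Two auxiliary lemmas are proved in the appendix.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}

Constants $c>0$ may change from line to line. They may depend on $\kappa$, $\alpha$ and $L$, but never on $N$, on $C$ or on the frequency $k$. We assume throughout that $N$ is large. Our estimators use only ranks, so we may work with the sample $(U_l,V_l)$ from $C$.

When a sample is sorted so that $U_{(1)}<U_{(2)}<\cdots$, we write $V_{[l]}$ for the partner of $U_{(l)}$. Given the $U$'s, the $V_{[l]}$ are independent with laws $\pi_{U_{(l)}}$. Since $f_v$ increases in $v$ and has integral $v$,
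\begin{equation}\label{eq:basic}
\cW(\pi_u,\pi_{u'})=\int_0^1|f_v(u)-f_v(u')|\de v,\qquad\int_0^1|f_v(u)-f_{v'}(u)|\de u=|v-v'|.
\end{equation}
By the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, the empirical cdf $\hat F$ of $M$ independent uniform variables satisfies $\P(\sup_t|\hat F(t)-t|>s)\le2e^{-2Ms^2}$.

\subsection{Properties of the modulus}

\begin{lemma}\label{lem:modulus}
\begin{enumerate}[label=(\roman*)]
\item $\omega_C(th)\le(1+t)\omega_C(h)$ for $t,h\geq0$, and $\omega_C(h)\to0$ as $h\to0$.
\item If $\cW(\pi_u,\pi_{u'})\le|H(u)-H(u')|$ for a monotone $H\colon(0,1)\to[0,L]$, then $C\in\cN^1_L$.
\item For a sample of size $M$ and $2\le m<M$,
\[
\E\sum_{0<|l-l'|<m}\cW(\pi_{U_{(l)}},\pi_{U_{(l')}})\le3Mm\,\omega_C(m/M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the triangle inequality $\omega_C$ is subadditive. The limit follows from \eqref{eq:basic} and the continuity of translations in $L^1$.

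(ii) The integral $\int_0^{1-t}|H(u+t)-H(u)|\de u$ telescopes and is at most $Lt$.

(iii) Two observations at distance $h$ have ranks differing by less than $m$ if and only if at most $m-2$ of the other $M-2$ observations lie between them. This has probability $\P(\beta>h)$, where $\beta\sim\mathrm{Beta}(m-1,M-m)$ satisfies $\E\beta\le m/M$ and $\E\beta^2\le(m/M)^2$. By (i), the expectation in question is at most
\[
2M^2\int_0^1\omega_C(h)\P(\beta>h)\de h\le2M^2\omega_C(m/M)\Big(\E\beta+\frac M{2m}\E\beta^2\Big).\qedhere
\]
\end{proof}

For stochastically monotone $C$, part (ii) applies with $H(u)=\E[V\mid U=u]$. Suppose instead, as in \cite[Theorem 5.6]{AW}, that $(X,Y)$ takes values in $[0,1]^2$, has Lipschitz kernels, and that $F_Y$ is Lipschitz. Then (ii) applies with a multiple of $F_X^{-1}$.

\section{Estimation}\label{sec:est}

All our dependence measures are determined by the Fourier coefficients
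\[
\chi_v(k):=\int_0^1e^{\ii kf_v(u)}\de u,\qquad v\in[0,1],\ k\in\mathbb Z.
\]
We estimate them for $k\ge1$, and extend every estimator by $\hat\chi_v(0)=1$ and $\hat\chi_v(-k)=\overline{\hat\chi_v(k)}$. All estimates are projected onto the closed unit disc, which does not increase the error. The risk at frequency $k$ is
\[
e_k(\hat\chi):=\E\int_0^1|\hat\chi_v(k)-\chi_v(k)|\de v\le2 .
\]
We split the data into a \emph{main} and an \emph{auxiliary} sample, each of size $M=\lfloor N/2\rfloor$.

\subsection{A block statistic}

For $x\in[0,1]^m$ define
\[
T(x)=T_{m,k}(x):=\frac1{m!}\int_0^\infty\prod_{l=1}^m(s+\ii kx_l)\,e^{-s}\de s .
\]
This polynomial is symmetric and affine in each variable. Expanding the product gives
\begin{equation}\label{eq:taylor}
T(t,\dots,t)=\sum_{r=0}^m\frac{(\ii kt)^r}{r!}.
\end{equation}
For identically distributed Bernoulli variables, $T$ is therefore the usual unbiased estimator of this Taylor polynomial. The integral form allows us to treat unequal success probabilities.

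\begin{lemma}\label{lem:block}
Let $k\ge1$ and $m\ge64k^2/\log(k+1)$. Let $Z_1,\dots,Z_m$ be independent Bernoulli variables with means $x_1,\dots,x_m$. Then $\E T(Z)=T(x)$ and
\[
\E|T(Z)-T(x)|^2\le\frac{3k^{5/2}}m,\qquad
\Big|T(x)-\frac1m\sum_le^{\ii kx_l}\Big|\le\frac{2k}{m^2}\sum_{l\ne l'}|x_l-x_{l'}|+e^{-m}.
\]
\end{lemma}

\begin{proof}
The formula for the mean holds because $T$ is affine in each variable. Note that $m\ge64k$. Let $m'\in\{m-1,m-2\}$, so that $m'\ge m/2\geq 4k$. For $s\le m'/4$ we have
\[
(s^2+k^2)^{m'/2}\le(m'/\sqrt8)^{m'}\le(m'/e)^{m'}\le m'!.
\]
For $s\ge m'/4$ we have $(s^2+k^2)^{m'/2}\le s^{m'}e^{8k^2/m'}\le s^{m'}(k+1)^{1/4}$. Hence
\[
\frac1{m'!}\int_0^\infty(s^2+k^2)^{m'/2}e^{-s}\de s\le1+(k+1)^{1/4}\le3k^{1/4}.
\]
Differentiating under the integral, we obtain on $[0,1]^m$, for $l\ne l'$,
\begin{equation}\label{eq:deriv}
|\partial_lT|\le\frac{3k^{5/4}}m,\qquad|\partial_l\partial_{l'}T|\le\frac{3k^{9/4}}{m(m-1)} .
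\end{equation}
The Efron--Stein inequality bounds the variance by $\frac14\sum_l\sup|\partial_lT|^2\le3k^{5/2}/m$.

Let $\bar x$ be the average of the $x_l$, and let $x(t)$ have coordinates $\bar x+t(x_l-\bar x)$. Symmetry and affinity give $\partial_lT(y)-\partial_{l'}T(y)=(y_{l'}-y_l)\,\partial_l\partial_{l'}T(y)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}T(x(t))=\frac1m\sum_{l<l'}(x_l-x_{l'})(\partial_lT-\partial_{l'}T)(x(t))=-\frac tm\sum_{l<l'}(x_l-x_{l'})^2\,\partial_l\partial_{l'}T(x(t)).
\]
Write $\Gamma=m^{-2}\sum_{l\ne l'}|x_l-x_{l'}|$. Integrating over $t\in[0,1]$ and using \eqref{eq:deriv},
\[
|T(x)-T(\bar x,\dots,\bar x)|\le\frac{3k^{9/4}}{4(m-1)}\,\Gamma\le k\Gamma.
\]
By \eqref{eq:taylor}, $|T(\bar x,\dots,\bar x)-e^{\ii k\bar x}|\le k^{m+1}/(m+1)!\le e^{-m}$. Finally, $|e^{\ii k\bar x}-\frac1m\sum_le^{\ii kx_l}|\le k\Gamma$.
\end{proof}

\subsection{Arbitrary copulas}

At frequency $k$ we use the block length
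\[
m=m_k:=\Big\lceil\frac{64k^2}{\log(k+1)}+\log N\Big\rceil .
\]
If $m\ge M$, set $\hat\chi_v(k)=0$. Otherwise sort the main sample by its first coordinate, and form the $n=\lfloor M/m\rfloor$ blocks $B_j=\{(j-1)m+1,\dots,jm\}$. For $y\in[0,1]$ put
\[
S_y:=\frac1n\sum_{j=1}^nT_{m,k}\big((\1\{V_{[l]}\le y\})_{l\in B_j}\big).
\]
Let $q(v)$ be the $\lceil Mv\rceil$-th smallest second coordinate in the auxiliary sample. We define $\hat\chi_v(k)$ as the projection of $S_{q(v)}$ onto the unit disc. This estimator depends only on the ranks.

\begin{proposition}\label{prop:chi}
For every copula $C$ and every $k\ge1$,
\[
e_k(\hat\chi)\le c\big[k\,\omega_C(m_k/N)+k^{5/4}N^{-1/2}\big].
\]
\end{proposition}

\begin{proof}
If $m\ge M$ or $k>\sqrt N$, then $k\ge c^{-1}\sqrt N$ and the bound is trivial. Assume the contrary, and note that $nm\ge M/2$.

Fix $y$ and put $x_l=f_y(U_{(l)})$. Given the $U$'s, the blocks are independent. By Lemma \ref{lem:block},
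\[
\E\Big|S_y-\frac1{nm}\sum_{l\le nm}e^{\ii kx_l}\Big|\le ck^{5/4}N^{-1/2}+\frac{2k}{nm^2}\,\E\sum_{0<|l-l'|<m}|x_l-x_{l'}|+\frac1N .
\]
By \eqref{eq:basic} and Lemma \ref{lem:modulus}, the integral over $y$ of the middle term is at most $12k\,\omega_C(m/M)\le ck\,\omega_C(m/N)$.

Replacing the average over $l\le nm$ by the average over $l\le M$ costs at most $2m/M\le ckN^{-1/2}$. The latter average equals $M^{-1}\sum_le^{\ii kf_y(U_l)}$, whose expected distance from $\chi_y(k)$ is at most $M^{-1/2}$. Thus $\int_0^1\E|S_y-\chi_y(k)|\de y$ satisfies the asserted bound.

The auxiliary sample is independent of the main sample, and its second coordinates are uniform. Hence
\[
\E\int_0^1|S_{q(v)}-\chi_{q(v)}(k)|\de v=\int_0^1\E|S_y-\chi_y(k)|\de y.
\]
Finally, \eqref{eq:basic} gives $|\chi_{q(v)}(k)-\chi_v(k)|\le k|q(v)-v|$, and $\E\int_0^1|q(v)-v|\de v\le cN^{-1/2}$.
\end{proof}

\subsection{Lipschitz kernels}

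For Lipschitz kernels we can estimate higher frequencies. We first locate $f_v(u)$ with a pilot estimator, and then expand the exponential around the pilot.

\begin{proposition}\label{prop:lip}
Let $\Omega:=N^{1/3}(\log N)^{2/3}(\log\log N)^{-2}$. There is a rank-based estimator $\check\chi$, depending on $L$, such that for all $C\in\Lip_L$ and $1\le k\le\Omega$,
\[
e_k(\check\chi)\le c\big[(k/\Omega)^2+k^{5/4}N^{-1/2}\big].
\]
\end{proposition}

\begin{proof}
Write $\ell=\log N$ and set
\[
\Delta=(\ell/N)^{1/3},\qquad J=\lceil5\log_2\ell\rceil,\qquad n=2^J\lceil1/\Delta\rceil,\qquad D=\Big\lfloor\frac\ell{50\log\ell}\Big\rfloor .
\]
Then $n\asymp\ell^5/\Delta$, $\Omega\le\ell/\Delta$ and $\Omega\asymp D/(J\Delta)$. For $k>\Omega$ we put $\check\chi_v(k)=0$.

For $k\le\Omega/\ell^2$ we take $\check\chi=\hat\chi$. Here $k\,\omega_C(m_k/N)\le c(k^3+k\ell)/N$, and $k^3/N\le(k/\Omega)^2$ because $\Omega^3\le N\ell^2$. So Proposition \ref{prop:chi} gives the claim.

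Now let $\Omega/\ell^2<k\le\Omega$. Then $(k/\Omega)^2\ge\ell^{-4}$, so errors of order $\ell^{-4}$ are admissible. Since the estimates lie in the unit disc, we may also discard events of probability $O(1/N)$.

\emph{Step 1: reduction to cells.} Apply the two empirical marginal cdfs of the auxiliary sample to the main sample, and call the result $(\tilde U_l,\tilde V_l)$. By DKW we may condition on an auxiliary sample for which both cdfs are uniformly within $N^{-2/5}\le1/(4n)$ of the identity.

Let $I_j=((j-1)/n,j/n]$, and let $P_j$ be the law of $\tilde V$ given $\tilde U\in I_j$. Then $\P(\tilde U\in I_j)\ge1/(2n)$, and the Lipschitz condition gives $\cW(P_j,\pi_u)\le c/n$ for $u\in I_j$. With $p_j(v)=P_j([0,v])$ it follows that
\begin{equation}\label{eq:cells}
\cW(P_j,P_{j'})\le c\,\frac{|j-j'|}n,\qquad\int_0^1\Big|\chi_v(k)-\frac1n\sum_je^{\ii kp_j(v)}\Big|\de v\le\frac{ck}n\le c\ell^{-4}.
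\end{equation}

Let $m=\lfloor M/(8nD)\rfloor$. By Chernoff's bound, with probability $1-O(1/N)$ every cell $I_j$ receives at least $2Dm$ of the $\tilde U_l$. If this fails, we output $0$. Otherwise we condition on the cell labels and keep the first $2Dm$ values $\tilde V_l$ in each cell. These values are independent, and those in cell $j$ have law $P_j$. Half of them form the \emph{pilot sample}. The other half is divided into $D$ groups of size $m$.

\emph{Step 2: the pilot.} Fix $j$ and $v$, and let $h_b=2^{-b}$. Define functions on $[0,1]$ by
\[
g_{-1}=0,\qquad g_b(t)=\min\big\{1,(1-(t-v)/h_b)_+\big\}\quad(0\le b<J),\qquad g_J=\1_{[0,v]}.
\]
The differences $\psi_b=g_b-g_{b-1}$, $0\le b\le J$, sum to $\1_{[0,v]}$. They satisfy $|\psi_b|\le\1_{A_b}$, where $A_0=[0,1]$ and $A_b=(v,v+2h_b]$ for $b\ge1$. For $b<J$ the function $\psi_b$ is $2/h_b$-Lipschitz.

Partition the cells into runs of $2^{J-b}$ consecutive cells, and consider the run that contains cell $j$. Let $Q_b$ be the average of the laws $P_{j'}$ in this run, and let $\hat Q_b$ be the empirical measure of its pilot observations. Their number is $n_b=2^{J-b}Dm\asymp h_b\ell/\Delta^2$. Define
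\[
a_j(v):=\sum_{b=0}^J\int\psi_b\de\hat Q_b .
\]

We have $Q_J=P_j$. For $b<J$, \eqref{eq:cells} gives $\cW(Q_b,P_j)\le ch_b\Delta$. Hence $|\int\psi_b\de(Q_b-P_j)|\le c\Delta$ for all $b$. By the inequalities of Bernstein and Hoeffding, with probability at least $1-3N^{-2}$,
\[
\Big|\int\psi_b\de(\hat Q_b-Q_b)\Big|\le c\sqrt{\frac{Q_b(A_b)\ell}{n_b}}+\frac{c\ell}{n_b}
\qquad\text{and}\qquad Q_b(A_b)\le\hat Q_b(A_b)+h_b .
\]
For the second bound we used $n_bh_b^2\ge\ell$. Note also that $\ell/n_b\le c\Delta^2/h_b\le c\Delta$. Take a union bound over $j$ and $b$. For each $v$, with probability at least $1-1/N$, we then have for all $j$
\begin{equation}\label{eq:pilot}
|a_j(v)-p_j(v)|\le r_j(v):=c_L\Delta\sum_{b=0}^J\sqrt{1+\hat Q_b(A_b)/h_b},
\end{equation}
where $c_L$ depends only on $L$. The radius $r_j(v)$ is observable. Since $\int_0^1\hat Q_b(A_b)\de v\le2h_b$, Minkowski's inequality gives the deterministic bound
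\begin{equation}\label{eq:radius}
\int_0^1r_j(v)^2\de v\le cJ^2\Delta^2 .
\end{equation}

\emph{Step 3: expansion around the pilot.} Fix $v$ and drop it from the notation. Let $\bar Z_{j,t}$ be the proportion of values at most $v$ in group $t$ of cell $j$. Put
\[
T_j:=\1\{kr_j\le D/8\}\;e^{\ii ka_j}\sum_{s=0}^D\frac{(\ii k)^s}{s!}\prod_{t=1}^s(\bar Z_{j,t}-a_j),
\]
and let $\check\chi_v(k)$ be the projection of $n^{-1}\sum_jT_j$ onto the unit disc.

Condition on a pilot sample for which \eqref{eq:pilot} holds. The $T_j$ are then independent. If $kr_j\le D/8$, the mean of $T_j$ is $e^{\ii ka_j}$ times the Taylor polynomial of degree $D$ of $e^{\ii k(p_j-a_j)}$. It therefore differs from $e^{\ii kp_j}$ by at most $(D/8)^{D+1}/(D+1)!\le e^{-D}$. If $kr_j>D/8$, then $T_j=0$. In both cases
\[
|\E T_j-e^{\ii kp_j}|\le e^{-D}+(8kr_j/D)^2 .
\]
When $T_j$ is not set to zero,
\[
k^2\,\E(\bar Z_{j,t}-a_j)^2\le D^2+k^2/m\le\ell^8,
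\]
because $k\le\ell/\Delta$ and $m\ge c^{-1}\Delta^{-2}\ell^{-5}$. The groups are independent, so $(\E|T_j|^2)^{1/2}\le e\,\ell^{4D}\le eN^{2/25}$. As $n\ge N^{1/3}$, the standard deviation of $n^{-1}\sum_jT_j$ is at most $eN^{2/25-1/6}\le c\ell^{-4}$.

Integrating over $v$ and using \eqref{eq:cells} and \eqref{eq:radius}, we conclude that
\[
e_k(\check\chi)\le c\ell^{-4}+c(kJ\Delta/D)^2\le c(k/\Omega)^2.\qedhere
\]
\end{proof}

\subsection{The checkerboard estimator}

\begin{proof}[Proof of Theorem \ref{thm:copula}\,(i)]
Sort the whole sample into $n$ blocks $B_j$ of size $m=N/n$, and let $I_j=((j-1)/n,j/n]$. For $u\in I_j$, the kernel $\hat\pi_u$ of $\hat C^\#_{N,n}$ is an average over $l\in B_j$ of uniform laws. The $l$-th of these is supported on the grid interval that contains the normalized rank of $V_{[l]}$. By DKW, the expected distance from $\hat\pi_u$ to $m^{-1}\sum_{l\in B_j}\delta_{V_{[l]}}$ is at most $1/n+cN^{-1/2}$.

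Given the $U$'s, the cdf of this last measure has variance at most $1/m$ at each point. So its expected distance to $m^{-1}\sum_{l\in B_j}\pi_{U_{(l)}}$ is at most $m^{-1/2}$. By convexity of $\cW$ it remains to bound
\[
\Sigma:=\E\sum_{j=1}^n\frac1m\sum_{l\in B_j}\int_{I_j}\cW(\pi_u,\pi_{U_{(l)}})\de u .
\]
Suppose that the rank of $U_1$ lies in $B_j$ and that $u\in I_j$. Then $|u-U_1|\le H:=2/n+\sup_t|\hat F(t)-t|$, where $\hat F$ is the empirical cdf of $U_2,\dots,U_N$. The variable $H$ is independent of $U_1$, and $\E H^2\le c/n^2$ because $n\le\sqrt N$. By exchangeability and Lemma \ref{lem:modulus}\,(i),
\[
\Sigma\le n\,\E\iint_{|u-u'|\le H}\cW(\pi_u,\pi_{u'})\de u\de u'\le2n\,\E[H\omega_C(H)]\le2n\,\omega_C(1/n)\,\E[H+nH^2]\le c\,\omega_C(1/n).\qedhere
\]
\end{proof}

\section{Rank-based and rearranged dependence measures}\label{sec:dep}

We now pass from Fourier coefficients to dependence measures. Let $\tilde\chi$ denote either $\hat\chi$ or $\check\chi$.

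\begin{proposition}\label{prop:transfer}
Let $\kappa$ have order $p$. There are an estimator $\tilde\kappa$, computed from $\tilde\chi$, and numbers $w_k\ge0$ with $\sum_{k\ge K}w_k\le cK^{-p}$, such that for every copula
\[
\E|\tilde\kappa-\kappa(C)|\le\sum_{k\ge1}w_k\,e_k(\tilde\chi)+c/N .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:order},
\[
\xi_\varphi(C)=\frac1{a_\varphi}\sum_kc_k\int_0^1e^{\ii kv}\chi_v(-k)\de v,\qquad\Lambda_\varphi(C)=\frac1{b_\varphi}\sum_kc_k\int_0^1|\chi_v(k)|^2\de v.
\]
Replace $\chi$ by $\tilde\chi$. As both take values in the unit disc, the claim holds with $w_k=c|c_k|$.

For $\sR_\eta$, let $c_k$ be the coefficients of the convex function $s\mapsto s_+$, which has order $1$. We use the standard formula for the integral of a decreasing rearrangement (see \cite[Section 2]{Sib}):
\[
C^\uparrow(u,v)=\min_{t\in[0,1]}\Big\{ut+\int_0^1(f_v(x)-t)_+\de x\Big\}=\min_{t\in[0,1]}\Big\{ut+\sum_kc_ke^{-\ii kt}\chi_v(k)\Big\}.
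\]
Replacing $\chi$ by $\tilde\chi$ defines a real function $G(u,v)$ with $\E\,d_*(G,C^\uparrow)\le2\sum_{k\ge1}|c_k|e_k(\tilde\chi)$. By the Arzel\`a--Ascoli theorem, the set of SI copulas has a finite $1/N$-net for $d_*$. Let $\tilde C$ be an element of this net that is closest to $G$. Then $d_*(\tilde C,C^\uparrow)\le2d_*(G,C^\uparrow)+1/N$, and we take $\tilde\kappa=\eta(\tilde C)$.
\end{proof}

\begin{lemma}\label{lem:sum}
In Proposition \ref{prop:transfer}, suppose that $q>p$, that $2\le\Omega\le N^{3/8}$, and that
\[
e_k(\tilde\chi)\le c\big[(k/\Omega)^q+k^{5/4}N^{-1/2}\big]\qquad\text{for }1\le k\le\Omega.
\]
Then $\E|\tilde\kappa-\kappa(C)|\le c(\Omega^{-p}+N^{-1/2})$.
\end{lemma}

\begin{proof}
The frequencies $k>\Omega$ contribute at most $c\Omega^{-p}$. Grouping the others dyadically, they contribute at most
\[
c\sum_{2^j\le\Omega}2^{-jp}(2^j/\Omega)^q+cN^{-1/2}\sum_{2^j\le\Omega}2^{j(5/4-p)}.
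\]
The first term is at most $c\Omega^{-p}$. For $p>5/4$ the second is at most $cN^{-1/2}$. For $p\le5/4$ it is at most $cN^{-1/2}\Omega^{5/4-p}\log\Omega\le c\Omega^{-p}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $\hat\kappa_N$ be computed from $\hat\chi$. For every copula and every fixed $k$, Proposition \ref{prop:chi} gives $e_k(\hat\chi)\to0$. Consistency follows from Proposition \ref{prop:transfer} by dominated convergence.

Let $C\in\cN^\alpha_L$, and assume first that $p<1+2\alpha$. Choose $q\in(p,1+2\alpha)$ and put $\Omega=(N\log N)^{\alpha/(2\alpha+1)}$. For $k\le\Omega$,
\[
k\,\omega_C(m_k/N)\le c\Big(\frac k\Omega\Big)^{1+2\alpha}\Big(\frac{\log N}{\log(k+1)}\Big)^\alpha+ck\Big(\frac{\log N}N\Big)^\alpha\le c\Big(\frac k\Omega\Big)^q .
\]
For the last step we used $\log N/\log(k+1)\le c(1+\log(\Omega/k))$ and $\Omega^q\le c(N/\log N)^\alpha$. Proposition \ref{prop:chi} and Lemma \ref{lem:sum} now give the claim.

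If $\alpha>1/2$ and $p\ge1+2\alpha$, then $\kappa$ also has order $p'=1+1/(2\alpha)<1+2\alpha$. Since $p'\alpha/(2\alpha+1)=1/2$, the first case gives the rate $N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:lip}]
For $p<2$, combine Proposition \ref{prop:lip} with Lemma \ref{lem:sum} for $q=2$. For $p\ge2$, Theorem \ref{thm:main} with $\alpha=1$ gives the rate $N^{-1/2}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Perturbations of independence}

Let $g\colon[0,1]\to[-\frac12,\frac12]$ have integral zero and primitive $G(u)=\int_0^ug$. Then
\[
C_g(u,v):=uv+G(u)\,v(1-v)
\]
is a copula with density $1+g(u)(1-2v)\ge1/2$. It satisfies
\begin{equation}\label{eq:pert}
f_v(u)=v+g(u)v(1-v),\qquad\cW(\pi_u,\pi_{u'})=\tfrac16|g(u)-g(u')|.
\end{equation}
The $\chi^2$-divergence between $C_g$ and $C_{\tilde g}$ is at most $\|g-\tilde g\|_2^2$. All measures in $\cK_p$ behave alike on small perturbations with small support.

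\begin{lemma}\label{lem:local}
Let $1\le p<2$ and $\kappa\in\cK_p$. There is $c_\kappa>0$ such that for every $\delta>0$ there is $\eps\in(0,\frac12)$ with
\[
\big|\kappa(C_g)-c_\kappa\|g\|_p^p\big|\le\delta\|g\|_p^p\qquad\text{whenever }|g|\le\eps\1_{[0,\eps]}.
\]
\end{lemma}

\begin{proof}
For $\xi_\varphi$ and $\Lambda_\varphi$ we have $\varphi(t)=bt+a|t|^p+o(|t|^p)$ as $t\to0$, with $a>0$. The linear term integrates to zero. By \eqref{eq:pert} this proves the claim for $\xi_\varphi$. For $\Lambda_\varphi$ we use in addition that
\[
0\le\iint|g(u)-g(u')|^p\de u\de u'-2(1-\eps)\|g\|_p^p\le4\eps\|g\|_p^p .
\]

For $\sR_\eta$, note that $C_g^\uparrow=C_{g^*}$, where $g^*$ is the decreasing rearrangement of $g$. The primitive $G^*$ of $g^*$ takes values in $[0,\frac12\|g\|_1]$, and it equals $\frac12\|g\|_1$ on $[\eps,1-\eps]$. The formulas in Lemma \ref{lem:order} give $\eta(C_{g^*})=\int G^*\de\mu$, where
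\[
\mu(\mathrm du)=2\,\mathrm du,\qquad\tfrac43\,\mathrm du,\qquad8u(1-u)\,\mathrm du,\qquad\tfrac16\lambda(\mathrm du)
\]
for $\eta=\varrho,\tau,\gamma,\eta_\lambda$ respectively. The claim follows with $c_\kappa=\frac12\mu((0,1))$, because $\mu([\eps,1-\eps])\to\mu((0,1))$ as $\eps\to0$.
\end{proof}

\subsection{Dependence measures}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:lip}]
We only use laws with uniform marginals.

\emph{Step 1: the parametric term.} For $p=1$ the term $N^{-1/2}$ is dominated by the other one, so let $p>1$. Take $g_t(u)=t(1-2u)$. Then $\kappa(C_{g_t})$ is a positive multiple of $t^p$, and $C_{g_t}\in\Lip_L\subset\cN^\alpha_L$ for $0\le t\le t_0:=\min\{L,\frac12\}$. The copulas with parameters $t_0$ and $t_0-N^{-1/2}$ have $\chi^2$-divergence at most $1/N$. Le Cam's two-point method \cite[Chapter 2]{Tsy} gives the lower bound $c^{-1}N^{-1/2}$.

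If $p\ge2$, then $\alpha>1/2$ in Theorem \ref{thm:main}, and $N^{-1/2}$ is the dominant term in both theorems. So assume $1\le p<2$ from now on.

\emph{Step 2: two priors.} Let $K=\lceil2\log N\rceil$. Lemma \ref{lem:priors} provides laws $\nu_0,\nu_1$ on $[-1,1]$ whose moments agree up to order $K$, and such that $\mu_b:=\int|\theta|^p\de\nu_b$ satisfies
\[
\mu_b\le3K^{-p},\qquad\mu_1-\mu_0\ge c_pK^{-p}.
\]
Here $c_p\in(0,3]$ depends only on $p$. Choose $\eps$ in Lemma \ref{lem:local} for $\delta=c_\kappa c_p/32$. For a small constant $\beta>0$ put
\[
n=\begin{cases}\lfloor\beta(NK)^{1/(2\alpha+1)}\rfloor&\text{for }\cN^\alpha_L,\\ \lfloor\beta(N/K)^{1/3}\rfloor&\text{for }\Lip_L,\end{cases}
\qquad A=\Big(\frac{Kn}{e^3N}\Big)^{1/2}.
\]
Then $A\to0$. Moreover, $A/K\asymp(N\log N)^{-\alpha/(2\alpha+1)}$ in the first case, and $A/K\asymp\delta_N$ in the second. It thus suffices to prove the lower bound $c^{-1}(A/K)^p$.

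For $\theta\in[-1,1]^n$ define
\[
g_\theta(u)=A\theta_j\sin(2\pi nu/\eps)\quad\text{for }u\in I_j:=\big((j-1)\eps/n,\;j\eps/n\big],\qquad j=1,\dots,n,
\]
and $g_\theta=0$ elsewhere. Under hypothesis $b\in\{0,1\}$, let the $\theta_j$ be independent with law $\nu_b$. As $n$ grows like a power of $N$, Chebyshev's inequality shows that
\[
E_b:=\Big\{\Big|\frac1n\sum_j|\theta_j|^p-\mu_b\Big|\le\frac{c_p}8K^{-p}\Big\}
\]
has probability tending to one under hypothesis $b$. On $E_b$ we have $\frac1n\sum_j|\theta_j|^p\le4K^{-p}$, and hence $\frac1n\sum_j|\theta_j|\le4/K$.

\emph{Step 3: regularity and separation.} In the first case, let $\theta\in E_0\cup E_1$. By \eqref{eq:pert},
\[
\omega_{C_{g_\theta}}(h)\le\min\{2\|g_\theta\|_1,\ h\|g_\theta'\|_1\}\le16\,\frac AK\min\{1,hn\}\le16\,\frac{An^\alpha}K\,h^\alpha\le16\,\beta^{\alpha+1/2}h^\alpha .
\]
In the second case, $|g_\theta'|\le2\pi An/\eps\le2\pi\beta^{3/2}/\eps$. For small $\beta$, the copula $C_{g_\theta}$ therefore lies in the required class.

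We have $\|g_\theta\|_p^p=\eps s_pA^p\,\frac1n\sum_j|\theta_j|^p$, where $s_p=\int_0^1|\sin2\pi t|^p\de t$. For $\theta\in E_0$ and $\theta'\in E_1$, Lemma \ref{lem:local} yields
\begin{equation}\label{eq:sep}
\kappa(C_{g_{\theta'}})-\kappa(C_{g_\theta})\ge\eps s_p(A/K)^p\big(\tfrac34c_\kappa c_p-8\delta\big)=\tfrac12\eps s_pc_\kappa c_p(A/K)^p=:s_N .
\end{equation}

\emph{Step 4: the hypotheses cannot be distinguished.} The $U_l$ have the same law under both mixtures, so we condition on them. The $V_l$ with $U_l>\eps$ are then independent and uniform, and the groups of observations belonging to different intervals $I_j$ are independent. Suppose that $I_j$ contains $N_j$ observations. Their second coordinates have joint density
\[
\int\prod_l(1+A\theta z_l)\,\nu_b(\mathrm d\theta),\qquad z_l=\sin(2\pi nU_l/\eps)(1-2V_l).
\]
Under Lebesgue measure the $z_l$ are independent, centered and bounded by $1$. So products over distinct sets of indices are orthogonal. Expand the product, and note that the terms of degree at most $K$ do not depend on $b$. The squared $L^2$-distance between the two densities is therefore at most $4\sum_{r>K}A^{2r}\binom{N_j}r$.

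Since $\E\binom{N_j}r\le(N/n)^r/r!$ and $A^2N/n=K/e^3$, the expectation of this bound is at most $4\sum_{r>K}e^{-2r}\le4e^{-2K}$. By the Cauchy--Schwarz inequality and summation over $j$, the total variation distance between the two mixtures is at most $ne^{-K}\to0$.

By \eqref{eq:sep}, thresholding any estimator $\hat\kappa$ gives a test that is correct whenever $\theta\in E_b$ and $|\hat\kappa-\kappa(C_{g_\theta})|<s_N/2$. The two error probabilities of any test sum to at least $1-o(1)$. Hence, for some $\theta\in E_0\cup E_1$, the error of $\hat\kappa$ is at least $s_N/2$ with probability at least $1/2-o(1)$. This proves both lower bounds.
\end{proof}

\subsection{Copulas}

\begin{proof}[Proof of Theorem \ref{thm:copula}\,(ii)]
Let $n=\lceil N^{1/3}\rceil$ and $t=\min\{L,\frac12\}$. For $\sigma\in\{0,1\}^n$ put
\[
g_\sigma(u)=t\big(\tfrac12-u\big)+\frac{t\sigma_j}{2\pi n}\sin(2\pi nu),\qquad u\in\big((j-1)/n,\;j/n\big].
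\]
These functions are nonincreasing and $2t$-Lipschitz, so $C_{g_\sigma}\in\Lip_L$. By \eqref{eq:pert} and the optimality of the monotone coupling on the line,
\[
\CW(C_{g_\sigma},C_{g_{\sigma'}})=\tfrac16\|g_\sigma-g_{\sigma'}\|_1=\frac t{6\pi^2n^2}\sum_j|\sigma_j-\sigma_j'| .
\]
If $\sigma$ and $\sigma'$ differ in one coordinate, the Kullback--Leibler divergence between the laws of the samples is at most $N\|g_\sigma-g_{\sigma'}\|_2^2\le1$. By Assouad's lemma \cite[Theorem 2.12]{Tsy}, every estimator of $\sigma$ has maximal expected Hamming error at least $c^{-1}n$. Apply this to a $\hat\sigma$ that minimizes $\CW(\hat C,C_{g_\sigma})$. The triangle inequality then gives $\max_\sigma\E\,\CW(\hat C,C_{g_\sigma})\ge c^{-1}/n$.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:order}
Every convex $\varphi\colon\R\to\R$ has order $1$. The function $|t|^p$ has order $p$. If $\varphi'$ is locally absolutely continuous and $\varphi''\in L^2_{\rm loc}$, then $\varphi$ has order $3/2$. Furthermore, $\eta_\lambda$ and
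\[
\varrho(C)=12\iint C-3,\qquad\tau(C)=4\int C\de C-1,\qquad\gamma(C)=4\int_0^1\big[C(u,u)+C(u,1-u)\big]\de u-2
\]
are Lipschitz for $d_*$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, supported in $(-\pi,\pi)$ and equal to $1$ on $[-1,1]$. Let $c_k$ be the Fourier coefficients of $\zeta\varphi$.

If $\varphi$ is convex, then $(\zeta\varphi)''$ is a finite measure, so $|c_k|\le ck^{-2}$. For $\varphi=|t|^p$, split $\zeta\varphi$ with a smooth cutoff at $|t|\asymp1/|k|$. The inner part has $L^1$-norm at most $c|k|^{-1-p}$. Integrating the outer part by parts more than $p+1$ times gives the same bound, so $|c_k|\le c|k|^{-1-p}$. If $\varphi''\in L^2_{\rm loc}$, then $\sum k^4|c_k|^2<\infty$, and the Cauchy--Schwarz inequality gives order $3/2$.

The Lipschitz property is immediate for $\varrho$, $\gamma$ and $\eta_\lambda$. For $\tau$, the identity $\int C\de\tilde C=\int\tilde C\de C$ gives $\tau(C)-\tau(\tilde C)=4\int(C-\tilde C)\de(C+\tilde C)$. Both copulas have a uniform second marginal, so this is at most $8d_*(C,\tilde C)$ in absolute value.
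\end{proof}

\begin{lemma}\label{lem:priors}
Let $1\le p<2$. There is $c_p>0$ such that for every integer $K\ge1$ there are laws $\nu_0,\nu_1$ on $[-1,1]$ whose moments agree up to order $K$ and which satisfy
\[
\int|\theta|^p\de\nu_b\le3K^{-p}\quad(b=0,1),\qquad\int|\theta|^p\de(\nu_1-\nu_0)\ge c_pK^{-p}.
\]
\end{lemma}

\begin{proof}
Let $(a_r)_{r\in\mathbb Z}$ be the sequence $(K-|r|)_+$, normalized in $\ell^2$. Put
\[
w(t)=\Big|\sum_ra_re^{\ii rt}\Big|^2=\sum_sw_se^{\ii st}.
\]
Then $w_s=\sum_ra_ra_{r+s}\ge0$, $w_0=1$, and $w_s=0$ for $|s|\ge2K$. As $\sum_r(a_{r+1}-a_r)^2\le3/K^2$, we also have
\begin{equation}\label{eq:ws}
1-w_s=\tfrac12\sum_r(a_{r+s}-a_r)^2\le\frac{3s^2}{2K^2}.
\end{equation}
Let $Q=4K$. For $b\in\{0,1\}$, let $\rho_b$ give mass $w(t)/Q$ to each of the points $t=(2j+b)\pi/Q$, $0\le j<Q$. Summing over these points,
\begin{equation}\label{eq:alias}
\int e^{-\ii st}\rho_b(\mathrm dt)=\sum_{q\in\mathbb Z}(-1)^{qb}\,w_{s+qQ}.
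\end{equation}
For $|s|\le2K$ the right-hand side equals $w_s$. So $\rho_0$ and $\rho_1$ are probability measures, and their images $\nu_0,\nu_1$ under $\sin$ have the same moments up to order $2K$. Their second moment is $(1-w_2)/2\le3/K^2$, which gives the first bound by Jensen's inequality.

For the second bound we use the classical expansion $|\sin t|^p=b_0-\sum_{r\ge1}b_r\cos2rt$, in which
\[
b_r=\frac{\Gamma(p+1)\sin(\pi p/2)}{2^{p-1}\pi}\,\frac{\Gamma(r-p/2)}{\Gamma(r+1+p/2)}\qquad(r\ge1);
\]
see \cite[3.631]{GR}. For $1\le p<2$ these coefficients are positive and of exact order $r^{-1-p}$. By \eqref{eq:alias},
\[
\int|\theta|^p\de(\nu_1-\nu_0)=2\sum_{r\ge1}b_r\sum_{q\text{ odd}}w_{2r+qQ}\ge2\sum_{|r-2K|\le K/4}b_r\,w_{2r-Q}.
\]
The last sum has at least $K/4$ terms, and in each of them $w_{2r-Q}\ge1/2$ by \eqref{eq:ws}. It is therefore at least a constant multiple of $K^{-p}$.
\end{proof}

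\end{document}
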